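\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remk}[Thm]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\SL}{\mathrm{SL}(2,\C)}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\renewcommand{\Re}{\operatorname{Re}}
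\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{Step #1.}\ }

\begin{document}
\title{CMC-1 surfaces with $n$ catenoidal ends\\
of prescribed conformal type and growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction.}

A complete CMC-1 (constant mean curvature $1$) surface of finite total
curvature in the hyperbolic $3$-space $H^3$, other than a horosphere,
carries a metric of curvature $1$ with conical singularities at its ends
and umbilics (see \cite{B}, \cite{UY1}). At a catenoidal end, the cone
angle determines the growth of the surface. A surface of genus zero with
$n$ such ends is called an $n$-noid.

The basic existence problem is to find the $n$-noids on a given punctured
sphere with given angles. Umehara and Yamada \cite{UY3} solved it for
irreducible surfaces with $n=3$ (see also \cite{BPS}, \cite{D},
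\cite{FKKRUY}). For $n\ge4$, the earlier existence theorems that we know
require symmetry or closeness to a degenerate limit (\cite{RUY},
\cite{PP}, \cite{Tr}). More is known about metrics of curvature $1$ with
only $n$ singular points (\cite{T}, \cite{LT}, \cite{MP}), for which Chen
and Lin \cite{CL} found a degree formula. These results do not produce
$n$-noids, whose $2n-4$ umbilics are further unknowns.

We compute the algebraic number of $n$-noids for every $n$, every
conformal type and all non-resonant angles, however large. It is given by
an explicit generating function. For almost all data, its absolute value
is a lower bound for the number of immersed $n$-noids
(Theorem~\ref{thm:main}). We deduce that the monodromy inequality, which
for $n=3$ is the criterion of \cite{UY3}, is asymptotically sufficient on
every conformal type (Theorem~\ref{thm:crit}). We do not decide existence
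when the algebraic number is zero, but we show that it can then fail.

Section~\ref{sec:pre} sets up the spinor representation of \cite{BPS}.
The two theorems are stated and proved in Section~\ref{sec:irr}. As in
\cite{CL}, the degree is found from its jumps across walls; here the
argument is finite dimensional. Its two main ingredients follow.
In Section~\ref{sec:red} we count the equations with reducible monodromy,
which cause the jumps. In Section~\ref{sec:br} we exclude branch points
and degenerate solutions for almost all data.

\section{Preliminaries.}\label{sec:pre}

Throughout, $n\ge3$, $N:=n-2$, and $p=(p_1,\dots,p_n)$ is a tuple of
distinct points of $\C\subset S^2$. We write $\cP_k$ for the space of
polynomials of degree at most $k$, and set $\Pi=\prod(z-p_j)$ and
$\cS=\Pi^{-1}\cP_{n-1}$.

\begin{Def}
An {\it $n$-noid\/} is a complete conformal CMC-1 immersion of
$S^2\setminus\{p_1,\dots,p_n\}$ into $H^3$, of finite total curvature,
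such that each end is regular, embedded, and a double pole of the Hopf
differential. It has {\it angles\/} $\theta=(\theta_1,\dots,\theta_n)$,
$\theta_j>0$, if $(-K)ds^2$ has cone angle $2\pi\theta_j$ at $p_j$.
We identify two $n$-noids which differ by a rigid motion.
\end{Def}

For a column vector $\psi=(\psi_1,\psi_2)^T\in\cS^2$, write
$\psi=v_j/(z-p_j)+u_j+\cdots$ at $p_j$, and put
\[
  G=\psi_1/\psi_2,\qquad q=\det(\psi',\psi),\qquad c_j=\det(u_j,v_j).
\]
Then $q=c_j(z-p_j)^{-2}+\cdots$. Consider the linear system
\begin{equation}\label{eq:ode}
  y'=\Phi y,\qquad\text{where}\quad \Phi y:=\det(y,\psi)\,\psi .
\end{equation}
We regard $\psi$ as the spinor $\psi\sqrt{dz}$. The system is then
independent of the coordinate and regular at $\infty$, and zeros of $\psi$
at $\infty$ are understood in this sense. For a fundamental solution $F$
with values in $\SL$, let $\varphi=F^{-1}\psi$ and
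$g=\varphi_1/\varphi_2$. The Schwarzian derivatives satisfy
\begin{equation}\label{eq:schw}
  S(g)-S(G)=2q .
\end{equation}

\begin{Fact}[\cite{UY1}, \cite{UY2}, \cite{BPS}]\label{fact}
Suppose that all $c_j\ne0$ and that $F$ has monodromy in $\SU$. Then
$FF^*$ is a conformal CMC-1 map with metric $|\varphi|^4|dz|^2$,
hyperbolic Gauss map $G$ and Hopf differential $q\,dz^2$. Its ends are
regular and embedded, with angles given by
\begin{equation}\label{eq:c}
  c_j=(1-\theta_j^2)/4\qquad(j=1,\dots,n).
\end{equation}
It is an $n$-noid if $\psi$ has no zeros, and every $n$-noid arises in
this way. Rigid motions correspond to $\psi\mapsto a\psi$, $a\in\SL$.
\end{Fact}

When zeros of $\psi$ are allowed, we speak of a {\it generalized
$n$-noid}. Every $\psi$ with $c_1\neq0$ is $\SL$-equivalent to exactly one
element of
\[
  \cA:=\{\psi\in\cS^2\mid v_1=(1,0)^T,\ u_1\in\C\,(0,1)^T\},
\]
an affine space of dimension $2n-3$. Fix a base point, at which we take
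$F=\id$, and standard loops around the $p_j$. The monodromy matrices
$M_j(\psi)$ are holomorphic in $\psi$, and $M_1\cdots M_n=\id$.

We have $\psi''=(q'/q)\psi'+U\psi$ with $U=\det(\psi',\psi'')/q$.
Since $\Phi\psi=0$ and $\Phi\psi'=q\psi$, it follows that
\begin{equation}\label{eq:scalar}
  \varphi'=F^{-1}\psi',\qquad \varphi''=(q'/q)\varphi'+(U-q)\varphi .
\end{equation}
The solutions of this scalar second order equation are the functions
$\tau=\det(y,\psi)$, where $y$ solves \eqref{eq:ode}, and
$y=(\tau\psi'-\tau'\psi)/q$. Suppose that $\alpha_j:=\sqrt{1-4c_j}$ is not
an integer. Then $U$ has at most a simple pole at $p_j$, and the indicial
equation is $\kappa(\kappa+1)=-c_j$. For each of its roots there is thus a
solution with
\begin{equation}\label{eq:local}
  \tau=(z-p_j)^{\kappa}(1+\cdots),\quad
  y=(z-p_j)^{\kappa}(v_j/\kappa+\cdots),\quad
  \kappa=\frac{\pm\alpha_j-1}2 .
\end{equation}
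In particular, $M_j$ has the eigenvalues $-e^{\pm\pi i\alpha_j}$.

The next two lemmas are known (see \cite{MP} and \cite{Go},
respectively). Let
\[
  \Delta(\theta):=\min\Bigl\{\sum_j|\theta_j-1-m_j|\ \Big|\
  m\in\Z^n,\ \sum_j m_j\text{ is odd}\Bigr\}.
\]

\begin{Lemma}\label{lem:MP}
A generalized $n$-noid with non-integral angles $\theta$ satisfies
$\Delta(\theta)\ge1$. If equality holds, its monodromy is abelian.
\end{Lemma}
\begin{proof}
In the unit sphere $\SU$, the matrix $(-1)^{m_j}M_j$ has distance at most
$\pi|\theta_j-1-m_j|$ from $\id$. The product of these matrices is $-\id$,
at distance $\pi$. In the case of equality, all partial products lie on
one great circle through $\id$.
\end{proof}

\begin{Lemma}\label{lem:Wr}
We have $\|\psi_1\wedge\psi_2\|\le C\|q\|$, locally uniformly in $p$.
Up to M\"obius transformations of the target, only finitely many rational
functions have a given ramification divisor.
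\end{Lemma}
\begin{proof}
The linear map $\psi_1\wedge\psi_2\mapsto q$ on $\Lambda^2\cS$ vanishes on
no non-zero decomposable vector. This gives the estimate, and shows that
the induced linear projection of the Grassmannian of $2$-planes is finite.
\end{proof}

\section{Irreducible surfaces with $n$ ends.}\label{sec:irr}

For $I\subset\{1,\dots,n\}$, let $\varepsilon_j=1$ if $j\in I$ and
$\varepsilon_j=-1$ otherwise, and set
\[
  \rho_I:=\frac12\Bigl(N-\sum_{j}\varepsilon_j\theta_j\Bigr).
\]
We call $\theta$ {\it non-resonant\/} if no $\theta_j$ and no $\rho_I$ is
an integer. If the $M_j$ preserve a line, with eigenvalues
$-e^{\pi i\varepsilon_j\theta_j}$ on it, then $\rho_I\in\Z$. So the
monodromy is irreducible for non-resonant $\theta$. Define integers
$r(k)$, with $r(k)=0$ for $k<0$, by
\begin{equation}\label{eq:r}
  \sum_{k\ge0}r(k)x^k=\frac{A(x)}{(1-x)^N},\qquad
  A(x):=\sum_{l=0}^{2N}\binom N{\lfloor l/2\rfloor}
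  \binom N{\lceil l/2\rceil}(-x)^l,
\end{equation}
and put
\begin{equation}\label{eq:D}
  D(\theta):=\sum_{I}(-1)^{|I|}\sum_{k<\rho_I}r(k).
\end{equation}

\begin{Thm}\label{thm:main}
Let $\theta$ be non-resonant.
\begin{enumerate}
\item[\rm(1)] For every $p$, the generalized $n$-noids with ends $p$ and
angles $\theta$ form a compact set. Their algebraic number, that is, the
Brouwer degree of the map \eqref{eq:F} below, is $\pm D(\theta)$.
In particular, one exists whenever $D(\theta)\neq0$.
\item[\rm(2)] For $(p,\theta)$ outside a closed set of measure zero, all
of them are immersed. Their number is then finite, at least
$|D(\theta)|$, and congruent to $D(\theta)$ modulo $2$.
\end{enumerate}
\end{Thm}

The conjugacy classes of the $M_j$, and the number $\Delta(\theta)$,
depend only on $\theta$ modulo $2$.

\begin{Thm}\label{thm:crit}
For non-resonant $\theta$, the following are equivalent, where $m$
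ranges over $\Z^n_{\ge0}$.
\begin{enumerate}
\item[\rm(1)] $\Delta(\theta)>1$.
\item[\rm(2)] For some $m$ and some $p$, there is a generalized $n$-noid
with ends $p$ and angles $\theta+2m$.
\item[\rm(3)] For all $m$ outside the zero set of a non-zero polynomial,
and for every $p$, there is a generalized $n$-noid with ends $p$ and
angles $\theta+2m$.
\end{enumerate}
When they hold, $D(\theta+2m)$ is a polynomial in $m$ of degree exactly
$n-3$. For almost every $(p,\theta)$, there are at least
$|D(\theta+2m)|$ immersed $n$-noids with ends $p$ and angles $\theta+2m$,
for all $m$ simultaneously.
\end{Thm}

Thus the exceptional $m$ make up at most the fraction $(n-3)/L$ of the
cube $\{0,\dots,L-1\}^n$, and some $m$ with $\sum m_j\le n-3$ is not
exceptional.

\begin{Remk}\label{rem:three}
For $n=3$, the inequality $\Delta(\theta)>1$ is equivalent to that of
\cite{UY3}. There is then only one $\psi\in\cA$ satisfying \eqref{eq:c},
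so $D=\pm1$. This $\psi$ has a zero exactly when $q$ has a double zero
(cf.\ \cite{FKKRUY}), which happens for $\theta=(3/2,3/2,\sqrt6)$. Hence
the null set in Theorem~\ref{thm:main} cannot be omitted.
\end{Remk}

\begin{Remk}
Suppose that $\Delta(\theta_1,\theta_2,\theta_3)>1$, and that
$\theta_4,\dots,\theta_n$ are sufficiently close to positive odd integers
$m_4,\dots,m_n$. By Lemma~\ref{lem:B} in Appendix~\ref{app:B},
\[
  |D(\theta)|=\frac1{n-1}\binom{2n-4}{n-2}\,m_4\cdots m_n .
\]
This is a Catalan number times the number of spherical metrics found by
Eremenko and Tarasov \cite{ET}. In general, the two counts are not
proportional. For $n=5$ we have $r(0),r(1),r(2)=1,0,6$, and so
$D(\frac12,\dots,\frac12)=-24$. Yet by the Gauss--Bonnet formula, no metric
of curvature $1$ has exactly five singular points of cone angle $\pi$.
\end{Remk}

\begin{Remk}
For Alexandrov embedded CMC surfaces of genus zero in $\R^3$, Kusner
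\cite{K} considered a degree modulo $2$ of the map to conformal types and
necksizes. Under a nondegeneracy hypothesis, he showed that it vanishes.
\end{Remk}

We now define the degree. Let $B$ be the open $3$-ball of positive
definite Hermitian $2\times2$ matrices of trace $1$. Its boundary is
identified with $\PP^1$ by $h\mapsto\ker h$. By Fact~\ref{fact}, the
generalized $n$-noids with non-resonant angles $\theta$ correspond
bijectively to the pairs $(\psi,h)\in\cA\times B$ satisfying \eqref{eq:c}
and
\begin{equation}\label{eq:unit}
  M_j^*hM_j=h\qquad(j=1,\dots,n).
\end{equation}
Let $E_j(\psi,h)\in\R^3$ be the traceless part of $M_j^*hM_j-h$. A positive
semidefinite matrix is determined by its traceless part and determinant.
So for $h\in\overline B$, condition \eqref{eq:unit} is equivalent to
$E_1=\dots=E_{n-1}=0$. It implies that the traces $-2\cos\pi\alpha_j$ are
real. For non-integral $\theta_j$, we restrict $\psi$ to the open set where
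all $|c_j(\psi)-(1-\theta_j^2)/4|$ are less than a small constant. There
$c_j$ is real whenever the trace of $M_j$ is. Hence the solutions of
\eqref{eq:c} and \eqref{eq:unit} in $\cA\times\overline B$ are the zeros of
\begin{equation}\label{eq:F}
  \cF_\theta(\psi,h):=
  \Bigl(\bigl(\Re c_j-\tfrac14(1-\theta_j^2)\bigr)_{j\le n},\
  (E_j)_{j<n}\Bigr)\in\R^{4n-3}.
\end{equation}
The space $\cA\times B$ also has real dimension $4n-3$. By the next lemma,
the degree $\deg\cF_\theta$ at $0$ is defined for non-resonant $\theta$,
since a zero with $h\in\partial B$ would give the invariant line $\ker h$.

\begin{Lemma}\label{lem:cpt}
Let $(p,\theta)$ range over a compact set on which no $\theta_j$ is an
integer. Then the solutions of \eqref{eq:c} and \eqref{eq:unit} in
$\cA\times\overline B$ form a compact set.
\end{Lemma}
\begin{proof}
The numbers $\det(v_1,v_j)$ and $\det(u_1,v_j)$ are linear in
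$\psi_1\wedge\psi_2$, and $u_1=(0,-c_1)^T$ stays away from $0$. So by
Lemma~\ref{lem:Wr} it suffices to bound $q$.

The functions $w=\log(\varphi^*h\varphi)$ and $w_0=\log|\psi|^2$ are
single-valued, and subharmonic away from the ends. By \eqref{eq:scalar}
and the equation for $\psi$,
\begin{equation}\label{eq:qw}
  q=\Lambda(w_0)-\Lambda(w),\qquad\text{where}\quad
  \Lambda(w):=w_{zz}+w_z^2-(q'/q)\,w_z .
\end{equation}
The form $h$ is diagonal in an eigenbasis of $M_j$. So by
\eqref{eq:local}, near $p_j$ the function $w$ is
$(-1\pm\theta_j)\log|z-p_j|$ plus a bounded subharmonic function. Also,
$w+2\log|z|$ is subharmonic at $\infty$. Hence the distributional
Laplacian $\nu$ of $w$ on $\C$ has total mass at most $0$, and its
negative part has mass at most $2\pi\sum(1+\theta_j)$. Its total variation
is therefore uniformly bounded. It consists of an integrable function and
a bounded number of atoms, since an atom away from the ends has mass at
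least $4\pi$. Moreover,
\[
  w_z(z)=\frac1{4\pi}\int\frac{d\nu(\zeta)}{z-\zeta}.
\]
By the weak type estimates for Riesz potentials and Calder\'on--Zygmund
operators on $L^1$ (\cite[Chapters II and V]{St}), the set
$\{|w_z|^2+|w_{zz}|>\lambda\}$ has area at most $C/\lambda$. The same holds
for $w_0$. It also holds for $\{|q'/q|^2>\lambda\}$, as $q$ has bounded
degree. By \eqref{eq:qw}, $q$ is uniformly bounded on a subset of the unit
disc of area $1$. This bounds the polynomial $\Pi^2q\in\cP_{2n-4}$.
\end{proof}

Suppose that no $\theta_j$ is an integer and that $\rho_I\in\Z$. Let
$Z_I(\theta)\subset\cA\times\PP^1$ be the complex space, possibly not
reduced, of pairs $(\psi,\ell)$ such that \eqref{eq:c} holds and each $M_j$
preserves $\ell$ with eigenvalue $-e^{\pi i\varepsilon_j\theta_j}$. We prove
in Proposition~\ref{prop:red} that it consists of $r(\rho_I)$ points,
counted with multiplicity.

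\begin{proof}[Proof of Theorem \ref{thm:main}]
Compactness follows from Lemma~\ref{lem:cpt}.

\step1 The open unit lattice cube containing $\theta$ has a vertex at
which $\Delta=0$. Take a non-resonant $\theta(0)$ in this cube with
$\Delta(\theta(0))<1$, and join it to $\theta(1)=\theta$ by a segment
$\theta(t)$. We have $\deg\cF_{\theta(0)}=0$ by Lemma~\ref{lem:MP}, and
$D(\theta(0))=0$ by Lemma~\ref{lem:B}.

The map $\cF(t,\psi,h)=\cF_{\theta(t)}(\psi,h)$ is defined on a relatively
open subset of $[0,1]\times\cA\times\overline B$, and its zero set is
compact. So its degree on the boundary vanishes. It follows that
$\deg\cF_\theta$ is, up to sign, the degree of $\cF$ on the face
$[0,1]\times\cA\times\PP^1$. The zeros on this face are the points of the
spaces $Z_I(\theta(t_0))$ with $\rho_I(t_0)\in\Z$, and they are finite in
number. At each of them $d\rho_I/dt\neq0$, because $\rho_I$ is affine in
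$t$ and $\rho_I(0)\notin\Z$.

\step2 We compute the local degree at such a zero. Put $k=\rho_I(t_0)$.
Choose $a(\ell)\in\SL$, holomorphic in $\ell$, with first column spanning
$\ell$, and write
\[
  a^{-1}M_ja=\begin{pmatrix}a_j&b_j\\ y_j&d_j\end{pmatrix},\qquad
  \delta_j=\alpha_j(\psi)-\theta_j(t),
\]
where $\alpha_j$ is the root close to $\theta_j$. We compare $\cF$ with
\[
  f:=\bigl(\rho_I(t)-k,\ (y_j,\delta_j)_{j<n}\bigr)\in\R\times\C^{2n-2}.
\]
The eigenvalues of $M_j$ are distinct. So in the ring of holomorphic germs
in $(\psi,\ell)$,
\[
  a_j\equiv d_j^{-1}\equiv-e^{\pi i\varepsilon_j\alpha_j}\pmod{y_j}.
\]
The relation $M_1\cdots M_n=\id$ now shows that $y_n$ and
$\sum\varepsilon_j\alpha_j-(N-2k)$ belong to the ideal
$(y_1,\dots,y_{n-1})$. Thus
\begin{equation}\label{eq:sum}
  \sum_{j=1}^n\varepsilon_j\delta_j\equiv2(\rho_I(t)-k)
  \pmod{y_1,\dots,y_{n-1}} .
\end{equation}
In particular, at $t=t_0$ the $2n-2$ holomorphic functions
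$(y_j,\delta_j)_{j<n}$ generate the ideal of $Z_I(\theta(t_0))$. The local
degree of $f$ is therefore the multiplicity of the point in this space,
times the sign of $d\rho_I/dt$.

The matrix $a^*(M_j^*hM_j-h)a$ is a positive multiple of
\[
  \begin{pmatrix}|y_j|^2&\bar y_jd_j\\ y_j\bar d_j&|d_j|^2-1\end{pmatrix}.
\]
On Hermitian matrices $X$ with $X_{11}=0$, the map sending $X$ to the
traceless part of $(a^*)^{-1}Xa^{-1}$ is an isomorphism, since no such $X$
is definite. Its orientation does not depend on $a$, as $\SL$ is connected.
Use this isomorphism on each $E_j$, and compute modulo products of a
component of $f$ with a smooth function vanishing at our point. Then the
components of $\cF$ become
\begin{gather*}
  y_j\bar d_j,\qquad
  2\pi\varepsilon_j\Im\delta_j+(\text{terms linear in }y_j,\bar y_j)
  \qquad(j<n),\\
  -\tfrac12\theta_j\Re\delta_j\qquad(j\le n).
\end{gather*}
By \eqref{eq:sum}, the last of these is
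$-\theta_n\varepsilon_n(\rho_I(t)-k)$ plus a combination of the other
components of $f$. Hence $\cF=Jf$ for a smooth matrix $J$ which is block
triangular and invertible at our point. The sign of $\det J$ is
$\varepsilon_1\cdots\varepsilon_n$ times a sign depending only on our
choice of orientations.

\step3 We sum over the zeros, using Proposition~\ref{prop:red}. Up to one
common sign, the degree receives $(-1)^{|I|}r(k)$ whenever $\rho_I(t)$
increases through an integer $k$, and the negative of this whenever it
decreases through $k$. By \eqref{eq:D}, the total is
$D(\theta(1))-D(\theta(0))=D(\theta)$. This proves (1).

By Proposition~\ref{prop:gen}, for almost all $(p,\theta)$ every zero of
$\cF_\theta$ is nondegenerate and has nowhere vanishing $\psi$. This
condition is open by Lemma~\ref{lem:cpt}. When it holds, there are
finitely many zeros, and each contributes $\pm1$. This proves (2).
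\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
If $\Delta(\theta)=1$, then some $\rho_I$ is an integer. So (2) implies
(1) by Lemma~\ref{lem:MP}, and (3) clearly implies (2). Under (1), the
assertion on the polynomial is part of Lemma~\ref{lem:B}. The rest follows
by applying Theorem~\ref{thm:main} to the countably many vectors
$\theta+2m$.
\end{proof}

\section{Equations with reducible monodromy.}\label{sec:red}

The following count is an analogue, for the system \eqref{eq:ode}, of the
classical count of Heine--Stieltjes polynomials.

\begin{Prop}\label{prop:red}
Suppose that no $\theta_j$ is an integer and that $k=\rho_I\in\Z$. Then,
for every $p$, the space $Z_I(\theta)$ is finite, of length $r(k)$.
\end{Prop}

\begin{proof}
Put $\kappa_j=(\varepsilon_j\theta_j-1)/2$, and write $Z(\kappa)$ for
$Z_I(\theta)$. Thus $Z(\kappa)$ is defined for all $\kappa\in\R^n$ with
$2\kappa_j\notin\Z$ and $k=-1-\sum\kappa_j\in\Z$. It is compact by
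Lemma~\ref{lem:cpt}. It projects injectively to the affine space $\cA$,
since $\ell$ is a specified eigenline of $M_1$. So it is finite.

To keep track of multiplicities, we work in Steps 1 and 3 with points over
an arbitrary local Artinian $\C$-algebra.

\step1 Let $\chi=\prod(z-p_j)^{\kappa_j}$. Take $(\psi,\ell)\in Z(\kappa)$
and a solution $y$ of \eqref{eq:ode} whose initial value spans $\ell$. The
exponent differences are non-integral constants, so \eqref{eq:local} is
valid over our algebra. Since $y$ is regular at $\infty$, we obtain
\begin{equation}\label{eq:YP}
  y=\chi Y,\qquad\det(y,\psi)=\chi P,\qquad
  Y\in\cP_{k+1}^2,\quad P\in\cP_k,
\end{equation}
and each $P(p_j)$ is a unit. In particular, $Z(\kappa)$ is empty if $k<0$.
With $\nabla Y:=(\chi Y)'/\chi$, equation \eqref{eq:ode} reads
\begin{equation}\label{eq:sys}
  \nabla Y=P\psi,\qquad \det(Y,\psi)=P .
\end{equation}

\step2 Let $k\ge0$. Since $\sum\kappa_j=-k-1$, the operator $\nabla$ maps
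$\cP_{k+1}$ into $\Pi^{-1}\cP_{k+n-1}$. It is injective, as $\chi$ is not
rational, so its cokernel has dimension $N$. Let $\pi$ be the projection to
the cokernel, and fix a linear left inverse $\iota$ of $\nabla$. For
$P\in\cP_k$ and $\psi\in\cS^2$, let $T\in\cP_k$ be the polynomial part of
$\det(\iota(P\psi),\psi)$. It is linear in $P$ and in
$\psi_1\wedge\psi_2$.

Let $\Gr$ be the Grassmannian of planes $W=\langle\psi_1,\psi_2\rangle$ in
$\cS$. The equations
\begin{equation}\label{eq:sec}
  \pi(P\psi)=0,\qquad T\equiv0\pmod{\C P}
\end{equation}
define the zero scheme $\widehat Z$ of a section of the bundle
\[
  \mathcal E=\bigl(W^*\otimes\mathcal O(1)\bigr)^{\oplus N}\oplus
  \bigl(\Lambda^2W^*\otimes\mathcal O(1)\otimes
  (\cP_k/\mathcal O(-1))\bigr)
\]
on $\Gr\times\PP(\cP_k)$. The rank $2N+k$ of $\mathcal E$ equals the
dimension of the base.

\step3 We claim that
\begin{equation}\label{eq:dec}
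  \widehat Z\cong\coprod_{e\in\Z_{\ge0}^n}Z(\kappa+e).
\end{equation}
A point of $Z(\kappa+e)$ satisfies \eqref{eq:YP} and \eqref{eq:sys}, with
$P$ vanishing to order $e_j$ at $p_j$. So it gives a point of $\widehat Z$.

Conversely, take a point of $\widehat Z$, and put $Y=\iota(P\psi)$. Then
$\nabla Y=P\psi$, whose residues give $\kappa_jY(p_j)=P(p_j)v_j$. So
$\det(Y,\psi)$ is a polynomial, and it equals $\lambda P$ for some
$\lambda$. If $\lambda=0$ over the residue field, then $\chi Y=f\psi$ for a
function $f$, and $(f\psi)'$ is a multiple of $\psi$. This gives $fq=0$,
and hence $P=0$, which is impossible. So $\lambda$ is a unit, and we can
choose the basis $\psi$ of $W$, uniquely up to determinant one changes, so
that $\lambda=1$. Now \eqref{eq:sys} holds.

At $p_j$, consider the operator on series in $(z-p_j)^{\kappa_j+i}$,
$i\ge0$, given by
\[
  \tau\longmapsto\det\Bigl(\int\tau\psi,\ \psi\Bigr),
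\]
where the integration is termwise. It is triangular, with diagonal entries
\[
  \lambda_i=\frac{-c_j}{(\kappa_j+i)(\kappa_j+i+1)},
\]
and it fixes $\chi P$. Let $e_j$ be the order of $P$ at $p_j$ over the
residue field. There $\lambda_{e_j}=1$. The denominators above are
distinct, because $2\kappa_j\notin\Z$. So $\lambda_i-1$ is a unit for
$i\neq e_j$. Consequently the first $e_j$ coefficients of $\chi P$ vanish
in our algebra. The next one is a unit, so $\lambda_{e_j}=1$ holds exactly.
Thus $c_j=-(\kappa_j+e_j)(\kappa_j+e_j+1)$ for all $j$. Normalizing $\psi$
to lie in $\cA$, we obtain from $\psi$ and $\chi Y$ a point of
$Z(\kappa+e)$. The two constructions are natural and mutually inverse,
which proves \eqref{eq:dec}.

\step4 The integer attached to $\kappa+e$ is $k-\sum e_j$, so only finitely
many terms of \eqref{eq:dec} are non-empty. Hence $\widehat Z$ is finite,
and its length is the top Chern number $\mathrm e(k)$ of $\mathcal E$
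(\cite[Proposition 14.1]{Fu}). By induction on $k$, the length of
$Z(\kappa)$ depends only on $k$, and its generating function is
$(1-x)^n\sum \mathrm e(k)x^k$.

Let $\xi,\eta$ be the Chern roots of $W^*$, and $\zeta$ the hyperplane
class. The top Chern class of $\mathcal E$ is
\[
  (\zeta+\xi)^N(\zeta+\eta)^N\sum_{i=0}^k\zeta^i(\zeta+\xi+\eta)^{k-i}.
\]
By homogeneity, we may set $\zeta=1$ and integrate over $\Gr$ alone. Thus
\[
  \sum_{k\ge0}\mathrm e(k)x^k=\frac1{1-x}\int_{\Gr}
  \frac{(1+\xi)^N(1+\eta)^N}{1-x(1+\xi+\eta)}=\frac{A(x)}{(1-x)^{2N+2}}
\]
by Lemma~\ref{lem:A} in Appendix~\ref{app:A}. Multiplication by
$(1-x)^{N+2}$ gives \eqref{eq:r}.
\end{proof}

\begin{Remk}\label{rem:fail}
The exceptional set in Theorem~\ref{thm:crit} cannot be omitted. Take
$n=4$ and $\theta=(\frac54,\frac54,\frac34,\frac74)$. Then
$\Delta(\theta)=1$, and the only integral value of a $\rho_I$ is $1$. Since
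$r(1)=0$, Lemma~\ref{lem:MP} and Proposition~\ref{prop:red} show that there
is no generalized $4$-noid with these angles. By Lemma~\ref{lem:cpt}, for
each $p$ the same is true for all angles close enough to $\theta$. These
include an open set on which $\Delta>1$.
\end{Remk}

\section{Branch points and nondegeneracy.}\label{sec:br}

\begin{Prop}\label{prop:gen}
For almost all $(p,\theta)$, at every zero $(\psi,h)$ of $\cF_\theta$ the
spinor $\psi$ vanishes nowhere and $d\cF_\theta$ is invertible.
\end{Prop}

We now let $p$ vary. Let $\cW$ be the set of pairs $(p,\psi)$, with
$\psi\in\cA$, such that no $\alpha_j$ is an integer and the monodromy is
irreducible. It is a complex manifold of dimension $3n-3$. The conjugacy
classes of irreducible tuples $(M_1,\dots,M_{n-1})$ form a complex manifold
$\cR$ of dimension $3n-6$. The unitary classes form a totally real
submanifold $\cR_u$ of real dimension $3n-6$. We work locally on $\cW$, so
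that the monodromy is a holomorphic map $\mu:\cW\to\cR$. Put
$\cM=\mu^{-1}(\cR_u)$. Let $\cB\subset\cW$ be the analytic set where $\psi$
has a zero or $d\mu$ is not surjective.

\begin{Lemma}\label{lem:dim}
The set $\cM\cap\cB$ is contained in a countable union of real
submanifolds of dimension less than $3n$.
\end{Lemma}

The difficulty is that $\mu$ may have large fibres. We bound them in terms
of $G$ alone, in the spirit of the description of Jacobi fields by Montiel
and Ros \cite{MR}.

\begin{proof}
Identify a tangent vector $\delta G$ to the space of rational functions of
degree $d$ with the meromorphic vector field $\delta G/G'$. Let $\cK_G$ be
the kernel of the derivative of the map sending $G$ to its ramification
divisor. It consists of the vector fields $V$ such that
\begin{equation}\label{eq:K}
  VG'\quad\text{and}\quad(VG')'/G'\quad\text{are holomorphic}
\end{equation}
near each point, once $G$ is made finite there by a M\"obius
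transformation. It contains the $3$-dimensional space $\mathfrak g$ of
M\"obius variations of the target. Write $\dim\cK_G=3+e$.

Decompose $\cB$ into countably many connected complex submanifolds $\cZ$
with the following properties.
\begin{enumerate}
\item[(a)] On $\cZ$, the zeros of $\psi$ and the ramification points of $G$
move holomorphically, with constant multiplicities and a constant pattern
of coincidences.
\item[(b)] The restriction $\mu|_{\cZ}$ has constant rank.
\item[(c)] The functions $G$ lie in a submanifold $\cY$, invariant under
M\"obius transformations of the target, with
$T_G\cY\cap\cK_G=\mathfrak g$.
\end{enumerate}
Property (c) can be arranged by Lemma~\ref{lem:Wr}, since an algebraic map
with finite fibres is an immersion on the strata of some stratification.

Let $m=\dim_\C\cZ$, and let $f$ be the complex dimension of the fibres of
$\mu|_\cZ$. Locally $\mu(\cZ)$ is a complex manifold of dimension $m-f$,
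which meets $\cR_u$ in real dimension at most $m-f$. So $\cM\cap\cZ$ has
real dimension at most $m+f$, and we must prove that $m+f<3n$.

Let $b$ be the total order of the zeros of $\psi$, so that $d=n-1-b$. Let
$e'$ be the number of distinct zeros which are ramification points of $G$.
A point of $\cZ$ is determined, up to finitely many choices, by $p$, $c_1$,
the M\"obius class of $G$, and the remaining zeros, of which there are at
most $b-e'$. By (c), the classes in $\cY$ form a manifold of dimension at
most $2d-2-e$. Hence
\begin{equation}\label{eq:m}
  m\le n+1+(2d-2-e)+(b-e')=3n-3-b-e-e'.
\end{equation}

\step1 Let $\delta$ be the derivative, at fixed $z$, along a tangent vector
to a fibre of $\mu|_\cZ$. By irreducibility, we can choose $F$
holomorphically along the fibre with constant monodromy matrices. Put
\[
  X=\delta g/g',\qquad Y=\delta G/G',\qquad V=X-Y.
\]
These are single-valued meromorphic vector fields. At $p_j$, a fixed
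M\"obius transform of $g$ is $(z-p_j)^{\alpha_j}$ times a holomorphic unit,
and $\alpha_j$ is constant along the fibre. So $X$ is holomorphic there,
with $X(p_j)=-\delta p_j$. Since $G$ is unramified at the ends, $V$
satisfies \eqref{eq:K} at these points.

Elsewhere $\Xi=\delta F\cdot F^{-1}$ is holomorphic, and
$\delta\varphi=F^{-1}(\delta\psi-\Xi\psi)$. From
$Xq=\det(\delta\varphi,\varphi)$ and $Yq=\det(\delta\psi,\psi)$ we get
\[
  VG'=-\det(\Xi\gamma,\gamma),\qquad\gamma:=(G,1)^T .
\]
Moreover $\Xi'=\delta\Phi+\Phi\Xi-\Xi\Phi$, and each of these three terms
maps $\psi$ to a multiple of $\psi$. So $\det(\Xi'\gamma,\gamma)=0$, and
$(VG')'$ is divisible by $G'$. Thus $V\in\cK_G$.

Differentiating \eqref{eq:schw}, we also obtain
\begin{equation}\label{eq:dq}
  2\,\delta q=V'''+2S(G)V'+S(G)'V+2(Xq'+2X'q).
\end{equation}
Multiplying $\psi$ and $F$ on the left by a varying matrix in $\SL$ leaves
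$X$ unchanged, and adds an arbitrary element of $\mathfrak g$ to $Y$. We
use this freedom below.

\step2 We have defined a linear map from the tangent space of the fibre to
$\cK_G/\mathfrak g$. For a vector in its kernel, we may assume $V=0$. Then
$\delta G=XG'$ and $\delta q=Xq'+2X'q$. So $\omega=\psi_2^2=q/G'$ satisfies
$\delta\omega=(X\omega)'$. In particular, $X$ determines the vector.

Take a point, other than an end, where $\psi$ has order $i\geq0$, and make
$G$ finite there. Then $\omega$ has order $2i$, and by (a), $\delta\omega$
has order at least $\max(2i-1,0)$. So $X$ is a constant multiple of
$1/\omega$ plus a holomorphic vector field. If $i=0$, or if $G$ is
unramified at the point, $X=\delta G/G'$ is holomorphic. Thus $X$ can have
poles at only $e'$ points, with a one-dimensional space of polar parts at
each. The kernel has dimension at most $3+e'$, and
\begin{equation}\label{eq:f}
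  f\le3+e'+e .
\end{equation}
Together with \eqref{eq:m}, this gives $m+f\le3n-b$.

\step3 It remains to exclude the case $b=0$, $m+f=3n$. Then $e'=0$, and
equality holds in \eqref{eq:m} and \eqref{eq:f} at every point of $\cZ$. If
$e=0$, then $\cZ$ is open and $d\mu$ is surjective, contrary to
$\cZ\subset\cB$. So we can fix a point $(p,\psi)\in\cZ$ and
$V\in\cK_G\setminus\mathfrak g$.

The map from $\cZ$ to the triples $(p,c_1,\text{class of }G\in\cY)$ is now
injective, and by equality in \eqref{eq:m} it is open. Hence $\cZ$ contains
the normalization of $(p,\sqrt\lambda\,\psi)$ for all $\lambda$ near $1$.
This spinor has the same $G$, and $q$ is replaced by $\lambda q$. Equality
in \eqref{eq:f} has two consequences. First, every holomorphic vector field
on $S^2$ occurs as $X=Y$ in Step 2, and so belongs to $T_G\cY$. Second, for
each $\lambda$ there is a tangent vector to the fibre with
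\[
  X_\lambda-Y_\lambda=V,\qquad Y_\lambda\in T_G\cY .
\]

We show that $\lambda X_\lambda-X_1$ is holomorphic. Poles can occur only
at ramification points of $G$, which are also those of $g$. Let $z=0$ be
one, of order $s$, in a local coordinate. Constant changes of $\psi$ and
$F$ do not affect our vector fields, so assume $G(0)=0$ and $F(0)=\id$. Then
$\psi_1=O(z^{s+1})$, and \eqref{eq:ode} gives $F_{11}=1+O(z^{s+2})$. For the
spinor $\sqrt\lambda\,\psi$ we thus have
$\varphi_2=\sqrt\lambda\,\psi_2+O(z^{s+1})$, and so
\[
  \frac1{g'}-\frac1{G'}=\frac{\varphi_2^2-\lambda\psi_2^2}{\lambda q}
\]
is holomorphic. By (a), the ramification point keeps its order along the
fibre, so $\delta g=a_\lambda+O(z^s)$ for a constant $a_\lambda$. Hence
$X_\lambda-a_\lambda/G'$ is holomorphic. The residue of \eqref{eq:dq}, with
$\lambda q$ in place of $q$, now gives
\[
  2s\,\psi_2(0)^2\,\lambda a_\lambda
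  =\operatorname{Res}_0\bigl(V'''+2S(G)V'+S(G)'V\bigr).
\]
So $\lambda a_\lambda$ is independent of $\lambda$, as required. Therefore
\[
  (\lambda-1)V=(\lambda X_\lambda-X_1)-(\lambda Y_\lambda-Y_1)\in T_G\cY,
\]
which contradicts (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gen}]
The set $\cM\setminus\cB$ is a real manifold of dimension $3n$. Consider the
map from $\cM$ to the pairs $(p,\theta)\in\C^n\times\R^n$. By
Lemma~\ref{lem:dim} and Sard's theorem, almost every $(p,\theta)$ is
non-resonant, lies outside the image of $\cM\cap\cB$, and is a regular
value on $\cM\setminus\cB$. Let $(\psi,h)$ be a zero of $\cF_\theta$ for
such a pair. Then $\psi$ vanishes nowhere.

If $(\delta\psi,\delta h)$ is in the kernel of $d\cF_\theta$, then
\eqref{eq:unit} holds to first order. So $d\mu(\delta\psi)$ is tangent to
$\cR_u$, and $\delta\psi$ is tangent to $\cM$, with $\delta p=0$ and
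$\delta\theta=0$. By regularity, $\delta\psi=0$. Then $\delta h$ is
invariant under an irreducible group, so it is a multiple of $h$. It has
trace zero, and hence vanishes.
\end{proof}

\appendix
\section{}\label{app:A}

Here we evaluate the integral used in Section~\ref{sec:red}. For a
symmetric power series $f$ in the Chern roots, the integral over the
Grassmannian of planes in $\C^{N+2}$ is
\[
  \int_{\Gr}f=-\frac12\operatorname*{Res}_{\xi=\eta=0}
  \frac{(\xi-\eta)^2f\,d\xi\,d\eta}{(\xi\eta)^{N+2}} .
\]
This is also the coefficient of $\xi^{N+1}\eta^N$ in $(\xi-\eta)f$.

\begin{Lemma}\label{lem:A}
$\displaystyle\int_{\Gr}\frac{(1+\xi)^N(1+\eta)^N}{1-x(1+\xi+\eta)}
=\frac{A(x)}{(1-x)^{2N+1}}$.
\end{Lemma}
\begin{proof}
Only terms of degree $2N$ contribute. Rescaling both variables by $1-x$,
we see that $(1-x)^{2N+1}$ times the left side is
\[
  \int_{\Gr}\frac{(1+(1-x)\xi)^N(1+(1-x)\eta)^N}{1-x(\xi+\eta)} .
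\]
In the residue, substitute $\xi/(1+x\xi)$ for $\xi$ and $\eta/(1+x\eta)$
for $\eta$. The result is
\[
  \int_{\Gr}\frac{(1+\xi)^N(1+\eta)^N}{(1+x\xi)(1+x\eta)(1-x^2\xi\eta)} .
\]
Now use the expansion
\[
  \frac{\xi-\eta}{(1+x\xi)(1+x\eta)(1-x^2\xi\eta)}
  =\sum_{i\ge j\ge0}(-x)^{i+j}(\xi^{i+1}\eta^j-\xi^j\eta^{i+1}).
\]
The coefficient of $(-x)^l$ in the integral is the telescoping sum
\[
  \sum_{\substack{i+j=l\\ i\ge j\ge0}}
  \left[\binom Ni\binom Nj-\binom N{i+1}\binom N{j-1}\right]
  =\binom N{\lceil l/2\rceil}\binom N{\lfloor l/2\rfloor}.\qedhere
\]
\end{proof}

\section{}\label{app:B}

The properties of $D$ needed above follow from \eqref{eq:D} alone. Write
$A(x)=\sum a_lx^l$. Then $a_{2N-l}=a_l$, and
$A(1)=\binom{2N}N-\binom{2N}{N+1}$ is the Catalan number $C_N$.

\begin{Lemma}\label{lem:B}
Let $\theta$ be non-resonant.
\begin{enumerate}
\item[\rm(1)] If $\Delta(\theta)<1$, then $D(\theta)=0$.
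\item[\rm(2)] If $\Delta(\theta)>1$, then $D(\theta+2m)$ is a non-zero
polynomial in $m\in\Z^n_{\ge0}$ of degree $n-3$.
\item[\rm(3)] If $(\theta_1,\theta_2,\theta_3)$ is non-resonant and
$\theta_4,\dots,\theta_n$ are sufficiently close to positive odd integers
$m_4,\dots,m_n$, then
$D(\theta)=C_N\,m_4\cdots m_n\,D(\theta_1,\theta_2,\theta_3)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $R(k)=\sum_{i\le k}r(i)$ and $k_I=\lfloor\rho_I\rfloor$, so that
$D=\sum(-1)^{|I|}R(k_I)$. Since $\rho_I+\rho_{I^c}=N$, we have
\begin{equation}\label{eq:comp}
  k_I+k_{I^c}=N-1 .
\end{equation}
Consider the polynomial
\[
  \widehat R(k):=\frac1{N!}\sum_la_l\,(k-l+1)\cdots(k-l+N),
\]
whose leading term is $C_Nk^N/N!$. For $k\in\Z$, the terms with $l\le k$
add up to $R(k)$. Since $a_{2N-l}=a_l$, the others add up to
$(-1)^NR(N-1-k)$. By \eqref{eq:comp},
\begin{equation}\label{eq:2D}
  2D(\theta)=\sum_I(-1)^{|I|}\widehat R(k_I).
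\end{equation}

We claim that $\Delta(\theta)<1$ if and only if $k_I$ is an affine function
of $\varepsilon$. If $\sum|\theta_j-1-m_j|<1$ with $\sum m_j$ odd, then
$\rho_I$ differs by less than $1/2$ from
$\frac12(N-\sum\varepsilon_j(1+m_j))$. The latter number is half an odd
integer, so it equals $k_I+\frac12$. Conversely, suppose that
$k_I=k_\emptyset-\sum_{j\in I}l_j$ with $l_j\in\Z$. All the numbers
\[
  \rho_I-k_I=\rho_\emptyset-k_\emptyset-\sum_{j\in I}(\theta_j-l_j)
\]
lie in $(0,1)$, so $\sum|\theta_j-l_j|<1$. By \eqref{eq:comp},
$\sum(l_j-1)$ is odd. This proves the claim.

(1) By the claim, \eqref{eq:2D} is an $n$-fold difference of a polynomial
of degree $n-2$. So it vanishes.

(2) Replacing $\theta$ by $\theta+2m$ replaces $k_I$ by
$k_I-\varepsilon\cdot m$. Thus \eqref{eq:2D} is a polynomial in $m$. The
alternating sum over $I$ annihilates every polynomial in $\varepsilon$ of
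degree less than $n$. So the terms of degree $N$ in $m$ vanish, and those
of degree $N-1=n-3$ add up to a non-zero multiple of
\[
  \sum_I\varepsilon_1\cdots\varepsilon_n\,k_I\,(\varepsilon\cdot m)^{n-3}.
\]
Here the coefficient of $\prod m_j^{s_j}$ is a positive multiple of the
Fourier coefficient $\sum_Ik_I\prod_{j\in J}\varepsilon_j$, where
$J=\{j\mid s_j\text{ is even}\}$. Every set $J$ of odd cardinality at least
$3$ occurs in this way. The Fourier coefficients of non-empty sets of even
cardinality vanish by \eqref{eq:comp}. So if the terms of degree $n-3$
vanished, $k_I$ would be affine in $\varepsilon$. By the claim, this is
impossible when $\Delta(\theta)>1$.

(3) Let $k'_{I'}$, for $I'\subset\{1,2,3\}$, be the integers attached to
$(\theta_1,\theta_2,\theta_3)$. Then
\[
  k_I=k'_{I\cap\{1,2,3\}}+\text{const}-\sum_{j\in I,\ j\ge4}m_j .
\]
Summing \eqref{eq:2D} over the indices $j\ge4$ takes an $(N-1)$-fold
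difference of $\widehat R$, which is a linear function of slope
$C_Nm_4\cdots m_n$. For three ends, $\widehat R$ is linear of slope $1$. The
formula follows.
\end{proof}

\end{document}
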